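\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\sA{\mathcal{A}}
\def\sE{\mathcal{E}}
\def\sK{\mathcal{K}}
\def\sL{\mathcal{L}}
\def\sO{\mathcal{O}}
\def\Gal{\mathrm{Gal}}
\def\GL{\mathrm{GL}}
\def\diag{\mathrm{diag}}

\title{On algebraic independence of mirror maps modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the reduction modulo a prime of the power series which
Candelas, de la Ossa, Green and Parkes \cite{COGP} attached to the quintic threefold.
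We recall these series first. Put $\theta=t\frac{d}{dt}$. The operator
\[
\theta^4-5t(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4)
\]
has solutions
\[
y_0=F_0=\sum_{m\ge0}\frac{(5m)!}{m!^5}t^m,\quad y_1=F_0\log t+F_1,\quad
y_2=\tfrac12F_0\log^2t+F_1\log t+F_2
\]
with $F_1,F_2\in t\Q[[t]]$. The \emph{canonical coordinate} is
$q=\exp(y_1/y_0)=t+770t^2+\cdots$, its inverse $t(q)$ is the \emph{mirror map}, and the
\emph{Yukawa coupling} is $K(q)=\theta_q^2(y_2/y_0)$, where $\theta_q=q\frac{d}{dq}$. Write
\[
5K(q)=5+\sum_{m\ge1}c_mq^m=5+\sum_{d\ge1}\frac{d^3n_d\,q^d}{1-q^d}.
\]
By the mirror theorem \cite{Giv}, \cite{LLY}, the number $c_m/m^3$ is the genus zero
Gromov--Witten invariant of the quintic in degree $m$. The numbers
$n_1=2875$, $n_2=609250$, $n_3=317206375,\ldots$ are the \emph{instanton numbers}.

These series have $p$-integral coefficients for $p\ge7$, see \cite{BV}, so one can ask which
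algebraic relations they satisfy modulo $p$. Transcendence results in characteristic zero,
such as those of Zudilin \cite{Zu} or the Ax--Schanuel theorem of Bakker and Tsimerman
\cite{BT}, do not answer this, because reduction creates relations. For example, $y_0$ is
transcendental over $\Q(t)$ and algebraic modulo every prime. We shall see that $K(q)$ also
becomes an algebraic function of $t(q)$. Differential equations and congruences for the
Yukawa coupling modulo $p$ were first studied by Lian and Yau \cite{LY}.

For elliptic curves the answer is known. Voloch \cite{Vo} proved that $q$ and the modular
invariant $j(q)$ remain algebraically independent modulo $p$. This is the analogue in
characteristic $p$ of the Mahler--Manin conjecture, and Thakur \cite{Th} gave a second proof
by means of automata. On the other hand, any two of the series $j(\zeta q^a)$, with $\zeta$
a root of unity, are related by a modular equation. We know of no earlier result of this
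kind for a mirror map which is not a modular function. For the quintic we prove the
following. Throughout the paper $k$ is an algebraic closure of $\F_p$.

\begin{theorem}\label{quintic}
Let $p\ge7$ and let $t(q)$ be the mirror map of the quintic, reduced modulo $p$. Then the series
\[
q\quad\text{and}\quad t(\zeta q^a),\qquad \zeta\in k^\times,\ a\ge1,\ p\nmid a,
\]
are algebraically independent over $k$.
\end{theorem}

So modulo $p$ the mirror map is transcendental, and it has no modular equations apart from
the consequences of $t(q^p)=t(q)^p$. This gives information on the enumerative invariants.

\begin{corollary}\label{progressions}
Let $p\ge7$, let $M\ge1$ be prime to $p$ and let $b\ge1$. Then the sequence
$(c_{Mm+b}\bmod p)_{m\ge0}$ is not automatic in any base. In particular there is no
congruence $c_{Mm+b}\equiv0\pmod p$ valid for all large $m$. The same holds for the
coefficients of $t(q)$.
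\end{corollary}

\begin{corollary}\label{instantons}
Let $p\ge7$.
\begin{itemize}
\item[(i)] No non-trivial finite linear combination of the sequences
$(n_{ld}\bmod p)_{d\ge1}$, with $l$ prime to $p$, is eventually periodic.
\item[(ii)] There is $c>0$ such that, for all large $X$, at least $c\log X$ of the numbers
$n_d$ with $d\le X$ are prime to $p$.
\end{itemize}
\end{corollary}

\begin{remark}
We do not treat the primes $2,3,5$, nor progressions whose modulus is divisible by $p$.
We are also unable to show that $(n_d\bmod p)$ itself is not automatic, since M\"obius
inversion does not preserve this property.
\end{remark}

We now describe the class of operators to which the proof applies. Let $p$ be odd, $n\ge2$ and
\[
L=\theta^n+a_{n-1}(t)\theta^{n-1}+\cdots+a_0(t),\qquad a_i\in\Z_p[t,1/D(t)],\quad a_i(0)=0,
\]
where $D\in\Z_p[t]$ and $D(0)=1$. There is a unique basis of solutions
\[
y_j=\sum_{i=0}^jF_i\,\frac{\log^{j-i}t}{(j-i)!},\qquad j=0,\ldots,n-1,
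\]
with $F_i\in\Q_p[[t]]$, $F_0(0)=1$ and $F_i(0)=0$ for $i>0$. We define $q$, $t(q)$ and, when
$n\ge3$, $K(q)$ by the same formulas as above. Let $R\subset\Z_p[[t]]$ be the $p$-adic
completion of $\Z_p[t,1/D]$. We write $f^\sigma=f(t^p)$, with $(\log t)^\sigma=p\log t$.

\begin{definition}\label{good}
We call $L$ \emph{good at $p$} if the following conditions hold.
\begin{itemize}
\item[(i)] There is an operator $\sA=\sum_{i=0}^{n-1}A_i\theta^i\in R[\theta]$ with
$A_0(0)=1$ such that $\sA(y^\sigma)$ is a solution of $L$ whenever $y$ is one.
\item[(ii)] The operator $\sA$ makes $L$ into an overconvergent $F$-isocrystal $\sE$ on the
curve $tD(t)\ne0$ over $k$, and the underlying overconvergent isocrystal is irreducible.
\end{itemize}
\end{definition}

Condition (i) is the Frobenius structure of Beukers and Vlasenko \cite{BV}, with coefficients
in $R$. It implies that $t(q)$ and $K(q)$ have coefficients in $\Z_p$; see \cite{BV} or
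Lemma \ref{triangular} below.

\begin{theorem}[algebraic independence modulo $p$]\label{general}
Suppose that $L$ is good at $p$.
\begin{itemize}
\item[(i)] The reduction of $t(q)$ is transcendental over $k(q)$.
\item[(ii)] Let $n\ge3$. Let $x_i=\zeta_iq^{a_i}$ for $i=1,\ldots,r$, with
$\zeta_i\in k^\times$ and positive integers $a_i$ prime to $p$. If the series
$K(x_i)\in k[[q]]$ are pairwise distinct, then $q,t(x_1),\ldots,t(x_r)$ are algebraically
independent over $k$.
\end{itemize}
\end{theorem}

\begin{proposition}[Dwork families]\label{dwork}
Let $n\ge2$ and $p>n+1$. Then the operator
\[
L_n=\theta^n-(n+1)\,t\prod_{i=1}^n\bigl((n+1)\theta+i\bigr),
\]
divided by its leading coefficient $D=1-(n+1)^{n+1}t$, is good at $p$.
\end{proposition}

Thus part (i) of Theorem \ref{general} holds for the mirrors of Calabi--Yau hypersurfaces in
projective space of any dimension. The hypothesis in part (ii) cannot be dropped. For $L_3$
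one has $K=1$ and the mirror map is a modular function, see \cite{LY}.

\begin{proof}[Proof of Theorem \ref{quintic}]
The quintic operator is $L_4$. By Proposition \ref{dwork} and Theorem \ref{general} it suffices
to show that the series $K(\zeta q^a)$ are pairwise distinct. We have
\[
c_1=5^3\cdot23,\qquad c_2=4876875\equiv1,\qquad c_3=8564575000\equiv2\pmod{23}.
\]
So for each $p\ge7$ the indices $m$ with $p\nmid c_m$ have greatest common divisor $1$.
Suppose that $K(\zeta q^a)=K(\zeta'q^{a'})$. The lowest non-constant terms give $a=a'$.
Then $(\zeta/\zeta')^m=1$ for all these indices, so $\zeta=\zeta'$.
\end{proof}

Here is an outline of the proof of Theorem \ref{general}. The substitution $q\mapsto q(1+T)$
defines an action of the formal multiplicative group on the algebraic functions of $t$.
We call it the flow. The Galois group of $k(t)$ changes the speed of the flow by a $p$-adic
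character $\psi$. An algebraic relation between the $t(x_i)$ is preserved by the flow, and
hence by all its conjugates. If the characters belonging to the $t(x_i)$ are distinct, these
conjugates move the coordinates independently and no relation can exist.

For elliptic curves the flow is the known action of $\widehat{\mathbb G}_m$ on the Igusa
tower, see \cite{Ho}, and the use of the Galois action on this tower is Voloch's idea.
Section \ref{sec:flow} is a matrix form of the theory of ordinary $F$-crystals of Dwork, Katz
and Deligne \cite{Ka73}, \cite{De}, which Stienstra \cite{St} applied to Calabi--Yau threefolds.
To separate the characters we use D'Addezio's parabolicity theorem \cite{DA}.

\section{Construction of the flow}\label{sec:flow}

In Sections \ref{sec:flow}--\ref{sec:characters} the operator $L$ is good at $p$.
Rows and columns are numbered from $0$ to $n-1$. Let $Y=(\theta^iy_j)$. Then
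$Y=Y_0(t)\exp(J\log t)$, where $Y_0$ has entries in $\Q_p[[t]]$, $Y_0(0)=1$, and $J$ is the
nilpotent matrix with ones on the superdiagonal.

Put $\alpha_i=A_i(0)$ and $P=\diag(1,p,\ldots,p^{n-1})$. Comparing the terms of order $0$ in
$t$ one finds $\sA(y_j^\sigma)=p^j\sum_{l\le j}\alpha_ly_{j-l}$. The functions $y_j^\sigma$ are
annihilated by the monic operator $\theta^n+\sum_ip^{n-i}a_i^\sigma\theta^i\in R[\theta]$.
Let $\sum_{l<n}B_{il}\theta^l$ be the remainder of $\theta^i\sA$ on right division by it.
Since $\theta^l(y^\sigma)=p^l(\theta^ly)^\sigma$, we obtain
\begin{equation}\label{frobenius}
YCP=BP\,Y^\sigma .
\end{equation}
Here $B$ has entries in $R$, and $C=(\alpha_{j-i})=B(0)$ is upper unipotent. The horizontal
sections of $\sE$ are spanned by the columns of $Y$, and its Frobenius is
$v\mapsto BPv^\sigma$.

The leading principal minors of $B$ take the value $1$ at $t=0$. So there is $h\in\Z_p[t]$
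with $h(0)=1$ such that they are units in the $p$-adic completion $R'\subset\Z_p[[t]]$ of
$\Z_p[t,1/Dh]$. Let $X$ be the curve $tDh\ne0$ over $k$.

\begin{lemma}\label{triangular}
We have $Y=\Gamma\,\diag(e_0,\ldots,e_{n-1})\,V$, where $\Gamma\in\GL_n(R')$ is lower unipotent,
$e_i\in1+t\Z_p[[t]]$ and $V$ is upper unipotent. Put $\ell_i=V_{i,i+1}$. Then the following hold.
\begin{itemize}
\item[(a)] $e_i=\varepsilon_ie_i^\sigma$ with $\varepsilon_i\in R'^\times$.
\item[(b)] $\theta V=NV$, where the only non-zero entries of $N$ are
$N_{i,i+1}=\theta\ell_i=e_{i+1}/e_i$.
\item[(c)] $\exp(\ell_i)\in t+t^2\Z_p[[t]]$.
\item[(d)] On $X$ the slopes of $\sE$ are $0,1,\ldots,n-1$. The columns of $\Gamma$ give the
slope filtration, and Frobenius acts on the graded piece of slope $i$ by $p^i\varepsilon_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be any lower unipotent matrix over $R'$. Then $P\Gamma^\sigma P^{-1}\equiv1$
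modulo $p$. Hence $BP\Gamma^\sigma P^{-1}$ has a unique factorization $\Gamma^*B'$ over $R'$
with $\Gamma^*$ lower unipotent and $B'$ invertible and upper triangular. The map
$\Gamma\mapsto\Gamma^*$ is a $p$-adic contraction. From now on $\Gamma$ is its fixed point,
and $\varepsilon_i$ are the diagonal entries of the corresponding $B'$. Starting the iteration
from the identity matrix we see that $\Gamma(0)=1$.

Since $Y_0(0)=1$, we can write $Y=\Gamma_1U$ with $U$ upper triangular and $\Gamma_1$ lower
unipotent over $\Q_p[[t]]$, $\Gamma_1(0)=1$. By \eqref{frobenius} we have $\Gamma_1^*=\Gamma_1$.
If $\Gamma\equiv\Gamma_1$ modulo $t^m$, then $\Gamma^*\equiv\Gamma_1^*$ modulo $t^{pm}$.
Therefore $\Gamma_1=\Gamma$, and \eqref{frobenius} becomes
\begin{equation}\label{upper}
UC=B'\,PU^\sigma P^{-1}.
\end{equation}
Write $U=\diag(e_i)V$. Then $e_i\in1+t\Q_p[[t]]$ and $\ell_i\in\log t+t\Q_p[[t]]$. The diagonal
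of \eqref{upper} gives (a), so that $e_i=\prod_{s\ge0}\varepsilon_i(t^{p^s})$ is integral.
The superdiagonal gives
\[
\ell_i-\tfrac1p\ell_i^\sigma=B'_{i,i+1}\,e_{i+1}^\sigma/e_i-\alpha_1\in\Z_p[[t]].
\]
The Dieudonn\'e--Dwork lemma says that $\exp(f)$ is integral when $f\in t\Q_p[[t]]$ and
$f-f^\sigma/p$ is integral. This proves (c).

The companion matrix $(\theta Y)Y^{-1}$ has ones on the superdiagonal and zeros above it.
A lower unipotent change of basis preserves this shape. As $(\theta U)U^{-1}$ is also upper
triangular, its only non-zero entries are $\theta e_i/e_i$ on the diagonal and ones on the
superdiagonal. This gives (b). In the basis formed by the columns of $\Gamma$, both the
connection and the Frobenius matrix $B'P$ are upper triangular, which gives (d).
\end{proof}

The top row of $V$ is $(y_j/y_0)$. Hence $\ell_0=\log q$ and $\Z_p[[q]]=\Z_p[[t]]$. By (b),
\begin{equation}\label{thetaq}
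\theta_q=\frac{e_0}{e_1}\,\theta,\qquad\text{and}\qquad
K=\theta_q\ell_1=\frac{e_0e_2}{e_1^2}\quad\text{if }n\ge3 .
\end{equation}
By (c) we can write $\exp(\ell_1)=q\prod_d(1-q^d)^{-b_d}$ with $b_d\in\Z_p$. The coefficient
$K_m$ of $q^m$ in $K$ is then $\sum_{d\mid m}db_d$, and therefore
\begin{equation}\label{gauss}
K_{pm}\equiv K_m\pmod p .
\end{equation}

Let $W$ be the ring of Witt vectors of $k$, and let $\sigma$ act on $W$ by Frobenius.
Let $\sO$ and $\widetilde\sO$ be the completed maximal unramified extensions of the $p$-adic
completions of $W[t]_{(p)}$ and $W((t))$ respectively. We fix an embedding
$\sO\subset\widetilde\sO$. The residue fields are the separable closures
$k(t)^s\subset k((t))^s$. Both $\sigma$ and $\theta$ extend uniquely to these rings, and on
$\sO$ they commute with $\Gal(k(t)^s/k(t))$.

The equation $x=\varepsilon_ix^\sigma$ has a solution in $\sO^\times$. Indeed, modulo $p$ it is
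a Kummer equation, and each further approximation is an Artin--Schreier equation. Two solutions
in $\widetilde\sO^\times$ differ by a $\sigma$-invariant factor, which lies in $\Z_p^\times$.
Hence $e_i\in\sO$, and $g(e_i)=\chi_i(g)e_i$ for a continuous character
$\chi_i:\Gal(k(t)^s/k(t))\to\Z_p^\times$. We put
\[
\psi=\chi_1/\chi_0,\qquad\sK=k(t)^s\cap k((t)).
\]
By \eqref{thetaq} the reduction of $K$ lies in $\sK$.

We shall use the following consequence of Hensel's lemma several times. If $F'/F$ is a separable
algebraic extension of fields, then a ring homomorphism $F\to F'[[T]]$ which is the inclusion
modulo $T$ has a unique extension $F'\to F'[[T]]$ which is the identity modulo $T$.

\begin{proposition}\label{flow}
There is a homomorphism $\tau:k(t)^s\to k(t)^s[[T]]$, equal to the identity modulo $T$, whose
restriction to $\sK\subset k((q))$ is the substitution $q\mapsto q(1+T)$. For $\lambda\in\Z_p$
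let $\tau_\lambda$ denote $\tau$ followed by $T\mapsto(1+T)^\lambda-1$. Then
\[
g\,\tau\,g^{-1}=\tau_{1/\psi(g)}\qquad\text{for all }g\in\Gal(k(t)^s/k(t)).
\]
\end{proposition}

\begin{proof}
In characteristic zero we have
\[
\Theta(T):=t\bigl(q(1+T)\bigr)=(1+T)^{\theta_q}\,t=\sum_{m\ge0}T^m\binom{\theta_q}{m}t .
\]
The coefficients of $\Theta$ lie in $\Z_p[[t]]$. By \eqref{thetaq} they also lie in $\sO[1/p]$,
and so they lie in $\sO$. Again by \eqref{thetaq} we have
$g\theta_qg^{-1}=\psi(g)^{-1}\theta_q$. Applying $g$ to the coefficients we find
\[
g\Theta(T)=(1+T)^{\theta_q/\psi(g)}\,t=\Theta\bigl((1+T)^{1/\psi(g)}-1\bigr).
\]
Now reduce modulo $p$, so that $\Theta\in\sK[[T]]$. Define $\tau$ on $k(t)$ by
$\tau(t)=\Theta(T)$ and extend it first to $\sK$ and then to $k(t)^s$. Both assertions hold on
$k(t)$, so they hold in general by uniqueness of the extension.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{sec:proof}

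Put $t_i=t(x_i)\in k[[q]]$. For part (i) we take $r=1$ and $x_1=q$. Let
$F=k(q,t_1,\ldots,t_r)$, and let $\Omega$ be the separable closure of $F$ in an algebraic
closure of $k((q))$. Extend the embedding $k((t))\to k((q))$, $t\mapsto t_i$, to algebraic
closures. It restricts to an embedding $\iota_i:k(t)^s\to\Omega$ whose image is stable under
$\Gal(\Omega/F)$. We obtain characters
\[
\psi_i:\Gal(\Omega/F)\to\Z_p^\times,\qquad\psi_i(g)=\psi(\iota_i^{-1}g\,\iota_i).
\]
We also put $\psi_0=1$ and $a_0=1$. The following is proved in Section \ref{sec:characters}.

\begin{proposition}\label{distinct}
Under the hypotheses of Theorem \ref{general} the characters $\psi_0,\ldots,\psi_r$ are
pairwise distinct.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
The substitution $q\mapsto q(1+T)$ multiplies $x_i$ by $(1+T)^{a_i}$, so it sends $t_i$ to
$\iota_i\tau_{a_i}(t)\in\Omega[[T]]$. It therefore maps $F$ to $\Omega[[T]]$ and extends to a
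homomorphism $\rho:\Omega\to\Omega[[T]]$. By uniqueness of extensions,
$\rho\,\iota_i=\iota_i\tau_{a_i}$. For $g\in\Gal(\Omega/F)$ put $\rho_g=g\rho g^{-1}$.
Proposition \ref{flow} gives
\begin{equation}\label{conjugate}
\rho_g(q)=q(1+T),\qquad\rho_g\,\iota_i=\iota_i\,\tau_{a_i/\psi_i(g)} .
\end{equation}

Distinct characters are linearly independent. So there are $g_0,\ldots,g_r$ for which the
matrix $m_{ij}=a_i/\psi_i(g_j)$, $0\le i,j\le r$, has non-zero determinant. Apply
$\rho_{g_0},\ldots,\rho_{g_r}$ one after the other, each time to the coefficients and with a new
variable $T_j$. This gives a homomorphism of $k$-algebras
$\varrho:F\to\Omega[[T_0,\ldots,T_r]]$. On $\sK$ the map $\tau_\lambda$ is the substitution
$q\mapsto q(1+T)^\lambda$. Hence \eqref{conjugate} yields
\[
\varrho(q)=q(1+S_0),\qquad\varrho(t_i)=(\iota_i\Theta)(S_i),\qquad\text{where}\quad
S_i=\prod_{j=0}^r(1+T_j)^{m_{ij}}-1 .
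\]

These formulas for the $S_i$ define a substitution
$\Omega[[S_0,\ldots,S_r]]\to\Omega[[T_0,\ldots,T_r]]$. It is injective, because its composite
with the substitution given by the adjugate matrix is $S_i\mapsto(1+S_i)^{\det m}-1$.
The series $q(1+S_0)$ and $(\iota_i\Theta)(S_i)$ depend on different variables and have non-zero
linear terms. So they are algebraically independent over $\Omega$. Hence
$\varrho(q),\varrho(t_1),\ldots,\varrho(t_r)$ are algebraically independent over $k$, and so are
$q,t_1,\ldots,t_r$.
\end{proof}

\section{Separating the characters}\label{sec:characters}

Let $\mathcal M$ be an overconvergent $F$-isocrystal on a smooth connected curve over $k$.
By its monodromy group $G(\mathcal M)$ we mean the Tannaka group of the underlying
overconvergent isocrystal at a chosen $k$-point. The identity component of this group does not
change on restriction to an open subset or on pullback along a finite \'etale cover, see
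\cite{Cr}, \cite[\S5]{Ke07}. When we speak of tori and Borel subgroups, we extend scalars to an
algebraic closure. We need the following result.

\begin{theorem}[D'Addezio {\cite[Theorem 1.1.1]{DA}}]\label{parabolic}
Suppose that $\mathcal M$ has constant slopes. Then the Tannaka group of the underlying
convergent isocrystal is the stabilizer of the slope filtration in $G(\mathcal M)$. If the
overconvergent isocrystal is semisimple, this stabilizer is a parabolic subgroup.
\end{theorem}

Let $G=G(\sE|_X)$, and let $G'$ be the derived group of its identity component $G^\circ$.
As $\sE$ is irreducible, $G^\circ$ is reductive. The local monodromy at $t=0$ provides a
nilpotent element of $\mathrm{Lie}\,G'$ with a single Jordan block. By
\cite[Theorem 11.6]{Ka88}, $\mathrm{Lie}\,G'$ is then one of
\begin{equation}\label{list}
\mathfrak{sl}_2,\qquad\mathfrak{sl}_n,\qquad\mathfrak{sp}_n\ (n\text{ even}),\qquad
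\mathfrak{so}_n\ (n\text{ odd}),\qquad\mathfrak g_2\ (n=7),
\end{equation}
and it acts irreducibly.

By Lemma \ref{triangular}(d) the slope filtration is a full flag. Its stabilizer in $G^\circ$ is
parabolic and solvable, so it is a Borel subgroup. The stabilizer acts on
$\mathrm{gr}_1\otimes\mathrm{gr}_0^{-1}$ by a character which we call $\beta$. Up to a Tate
twist, this object of rank one is the unit-root $F$-isocrystal which corresponds to $\psi$.

\begin{lemma}\label{infinite}
The character $\beta$ has infinite order on the Borel subgroup of $G'$, and $\psi$ has infinite
order.
\end{lemma}

\begin{proof}
By the Jacobson--Morozov theorem there is a homomorphism $\mathrm{SL}_2\to G'$ for which the
given representation is $\mathrm{Sym}^{n-1}$. After conjugation the upper triangular subgroup
maps into our Borel subgroup. It has only one invariant full flag, and the diagonal torus acts
on the graded pieces with weights $n-1,n-3,\ldots$. So $\beta$ has infinite order.
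If $\psi^m=1$, then the $m$th tensor power of $\mathrm{gr}_1\otimes\mathrm{gr}_0^{-1}$ is a trivial
convergent isocrystal. Theorem \ref{parabolic} then gives $\beta^m=1$, so $m=0$.
\end{proof}

The field $F$ is finitely generated over $k$. Hence, for every subfield $F_0\supset k$, the image
of $\Gal(\Omega/F)$ in the absolute Galois group of $F_0$ is open. With $F_0=k(t_i)$,
Lemma \ref{infinite} shows that $\psi_i\ne\psi_0$ for $i\ge1$. The next two lemmas show that
$\psi_1=\psi_2$ implies $K(x_1)=K(x_2)$. This applies to any pair of positive indices, so
they complete the proof of Proposition \ref{distinct}. In both lemmas $n\ge3$.

\begin{lemma}\label{twist}
Suppose that $\psi_1=\psi_2$. Then $k(t_1,t_2)$ is the function field of a smooth curve $Z$ with
maps $t_1,t_2:Z\to X$, and the pullbacks $\sE_i=t_i^*\sE$ satisfy $\sE_1\cong\sL\otimes\sE_2$ for
an isocrystal $\sL\subset\mathrm{Hom}(\sE_2,\sE_1)$ of rank one.
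\end{lemma}

\begin{proof}
The character $\psi_1/\psi_2$ has finite order on the absolute Galois group of $k(t_1,t_2)$.
If $t_1,t_2$ were algebraically independent, this group would surject onto the product of the
Galois groups of $k(t_1)$ and $k(t_2)$, contrary to Lemma \ref{infinite}. So $k(t_1,t_2)$ is the
function field of a curve $Z$. It is separable over $k(t_i)$, because $p\nmid a_i$ implies that
$t_i$ is not a $p$th power. We shrink $Z$ so that it is smooth and both $t_i$ map it to $X$.

Let $H=G(\sE_1\oplus\sE_2)$. Its identity component is reductive, and the derived group $H'$ of
that component is a subgroup of $G'\times G'$ which surjects onto both factors.
By Theorem \ref{parabolic}, the character $\beta_1/\beta_2$ has finite order on the Borel
subgroup of $H'$ which fixes the two slope flags. Here $\beta_i$ denotes $\beta$ on the $i$th
factor. By Lemma \ref{infinite} this excludes $H'=G'\times G'$.

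As $\mathrm{Lie}\,G'$ is simple, Goursat's lemma shows that $\mathrm{Lie}\,H'$ is the graph of an
automorphism. In the list \eqref{list} only $\mathfrak{sl}_n$ has outer automorphisms. For an
outer automorphism, $\beta_1^{-1}$ and $\beta_2^{-1}$ would be the first and the last simple root,
whose quotient has infinite order since $n\ge3$. So the automorphism is inner, and the two
irreducible representations of $H'$ are isomorphic. The $H'$-equivariant maps between them form
a line which is stable under $H$. This line defines $\sL$.
\end{proof}

\begin{lemma}\label{local}
In the situation of Lemma \ref{twist} we have $K(x_1)=K(x_2)$ in $k[[q]]$.
\end{lemma}

\begin{proof}
Let $E$ be the fraction field of the $p$-adic completion of $W((q))$. We restrict to the point
$\mathrm{Spec}\,k((q))\to Z$ and obtain differential modules over $E$. The module of $\sE_i$ can
be computed with any lift of $t_i$. We use $t(\tilde x_i)$, where $\tilde x_i=[\zeta_i]q^{a_i}$
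and $[\zeta_i]$ is the Teichm\"uller lift. By Lemma \ref{triangular}(b) this module is given by a
system $\theta_qv=N_iv$, where $N_i$ is supported on the superdiagonal. Its entries there are
power series $\nu_{i,0},\ldots,\nu_{i,n-2}$ with constant term $a_i$, and
$\nu_{i,1}=a_iK(\tilde x_i)$.

In particular both modules are successive extensions of trivial ones. The same then holds for
$\mathrm{Hom}(\sE_2,\sE_1)$, so $\sL$ becomes trivial over $E$. Hence there is $M\in\GL_n(E)$ with
$\theta_qM=N_1M-MN_2$. This means that
\begin{equation}\label{entries}
\theta_qM_{u,v}=\nu_{1,u}M_{u+1,v}-\nu_{2,v-1}M_{u,v-1},
\end{equation}
where terms with an index out of range are zero.

Let $s\ge0$ be the largest value of $u-v$ for which $M_{u,v}\ne0$. By \eqref{entries} the
entries $m_v=M_{v+s,v}$ are constants. The left hand side of \eqref{entries} has no constant
term. Taking $u=v+s-1\ge0$ we get $a_1m_v=a_2m_{v-1}$. If $s>0$ this applies from $v=0$ onwards
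and forces all $m_v$ to vanish. So $s=0$, and all $m_v$ are non-zero. The case $(u,v)=(1,2)$
now reads
\[
\theta_qM_{1,2}=a_1m_2\bigl(K(\tilde x_1)-K(\tilde x_2)\bigr).
\]
The coefficients of $M_{1,2}$ are bounded. So if $K(x_1)-K(x_2)=\sum_m\delta_mq^m$ in $k[[q]]$,
then $\delta_m=0$ whenever $m$ is divisible by a sufficiently high power of $p$. But
$\delta_{pm}=\delta_m^p$, by \eqref{gauss} and $p\nmid a_1a_2$. Hence all $\delta_m$ vanish.
\end{proof}

\section{Dwork families}

\begin{proof}[Proof of Proposition \ref{dwork}]
Let $t=z^{n+1}$. In the variable $z$, the operator $L_n$ is the Picard--Fuchs operator of the
simplicial family of \cite{BV}. For $p>n+1$ it is shown there that an operator $\sA$ as in
Definition \ref{good}(i) exists, and that its coefficients lie in the $p$-adic completion of
$\Z[z,1/D(z^{n+1})]$; see \cite[\S\S3--5]{BV}. By \eqref{frobenius} these coefficients are
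determined by $Y$ and the constants $\alpha_i$, so they are series in $z^{n+1}$. Since $n+1$ is a
$p$-adic unit, condition (i) holds in the variable $t$.

The operator $L_n$ is hypergeometric with parameters $\frac1{n+1},\ldots,\frac n{n+1}$ and
$1,\ldots,1$. By a theorem of Dwork it has an overconvergent Frobenius structure, see
\cite{Ke22}. So it defines an overconvergent isocrystal.

We check that this isocrystal is irreducible. The three singular points lie in different residue
discs, and they are regular with exponents in $\Z_{(p)}$. By Christol's transfer theorem
\cite[\S13.7]{Ke10}, on each of these discs the connection is meromorphically equivalent to one
with constant logarithmic connection matrix. So a submodule on a boundary annulus extends to the
disc. By rigid GAGA, a subobject of the isocrystal then comes from a factor of $L_n$ with rational
function coefficients. But $L_n$ is irreducible, since its two sets of parameters are disjoint
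modulo $\Z$, see \cite{BH}.

Finally, the Frobenius structure given by $\sA$ differs from Dwork's by a non-zero horizontal
endomorphism of the convergent isocrystal. Such endomorphisms span a constant sub-$F$-isocrystal
of the endomorphism isocrystal. Kedlaya's theorem \cite{Ke04} says that the functor from
overconvergent to convergent $F$-isocrystals is fully faithful. So our endomorphism is
overconvergent, and by irreducibility it is invertible. This proves condition (ii).
\end{proof}

\section{Proof of Corollaries \ref{progressions} and \ref{instantons}}

In this section $L$ is the quintic operator, $p\ge7$, and all series are reduced modulo $p$.
We have seen that $K$ is a non-constant element of $\sK$. Therefore Theorem \ref{quintic} remains
true with $K(\zeta q^a)$ in place of $t(\zeta q^a)$.

\begin{proof}[Proof of Corollary \ref{progressions}]
Let $f=\sum f_mq^m$ be either $K(q)$ or $t(q)$, and put
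\[
\phi(q)=\sum_{m\equiv b\ (M)}f_mq^m=\frac1M\sum_{\zeta^M=1}\zeta^{-b}f(\zeta q)\in\F_p[[q]].
\]
The series $\phi(q^a)$ with $p\nmid a$ are non-zero linear forms in disjoint sets of the series
$f(\zeta q^a)$. So they are algebraically independent over $k(q)$.

Suppose that $(f_{Mm+b})$ is automatic in base $w\ge2$. Then so is the sequence of coefficients of
$\phi$. Hence $\phi$ satisfies a Mahler equation, that is, the series $\phi(q^{w^i})$ with $i\ge0$
are linearly dependent over $\F_p(q)$, see \cite{Be}. Write $w=w_0p^e$ with $p\nmid w_0$. Then
\[
\phi(q^{w^i})=\phi(q^{w_0^i})^{p^{ei}},\qquad i\ge0,
\]
are distinct monomials in algebraically independent series. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{instantons}(i)]
On $qk[[q]]$ consider the operators $V_lf=f(q^l)$ and, for $p\nmid l$,
\[
U_l\sum f_mq^m=\sum f_{lm}q^m=\frac1l\sum_{\zeta^l=1}f(\zeta q^{1/l}).
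\]
Put $\Lambda=\sum_{l\ge1}V_l=\prod_\pi(1-V_\pi)^{-1}$, where $\pi$ runs over all primes. With
$A=\sum d^3n_dq^d$ we have $\Lambda A=5(K-1)$.

Suppose that $\sum_{l\in S}\lambda_ln_{ld}$ is eventually periodic in $d$, where $S$ is a
non-empty finite set of integers prime to $p$ and all $\lambda_l\ne0$. Then the series
$\Pi=\sum_l\lambda_ll^{-3}U_lA$ has eventually periodic coefficients. Let
$\Delta=\prod(1-V_\pi)$, the product being over the primes which divide some $l\in S$. Then
$\Delta\Lambda$ commutes with $U_l$ for $l\in S$.

Choose a prime $s\ne p$ which divides no $l\in S$ and is congruent to $1$ modulo the period of
$\Pi$. The operator $\mathcal T=U_s+V_s-2$ commutes with $V_\pi$ for $\pi\ne s$, and
\begin{equation}\label{hecke}
\Delta\,\mathcal T\Lambda\,\Pi=5\sum_{l\in S}\lambda_ll^{-3}\,\mathcal T\,U_l\,\Delta(K-1).
\end{equation}

Write $\Pi$ as the sum of a polynomial and a series with purely periodic coefficients. The
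coefficients of the latter are constant along each chain $m,ms,ms^2,\ldots$ with $s\nmid m$.
The operator $(1-V_s)^{-1}$ turns $1,1,1,\ldots$ into $1,2,3,\ldots$, and $\mathcal T$ annihilates
this sequence. So only the polynomial contributes, and the left hand side of \eqref{hecke} is a
rational function.

The right hand side is a linear combination of $1$ and series $K(\zeta q^a)$, where the $a$ are
positive rational numbers and $p$-adic units. The smallest exponent $a=1/(s\max S)$ arises from
$U_sU_{\max S}$ only, so the combination is non-trivial. After replacing $q$ by a suitable power
prime to $p$, this contradicts Theorem \ref{quintic}.
\end{proof}

For part (ii) we need a bound for rational approximations to $K$.

\begin{lemma}\label{liouville}
There is a constant $C_0$ such that $\mathrm{ord}_q(K-f)\le C_0\deg f$ for every non-constant
rational function $f\in k(q)\cap k[[q]]$.
\end{lemma}

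\begin{proof}
For $f\in k[[q]]$ write $f(q(1+T))=\sum_mf^{[m]}T^m$. By Proposition \ref{flow} all $K^{[m]}$ lie in
$\sK$. Hence $F_s=k(K^{[0]},\ldots,K^{[s]})$ is a function field in one variable.

Let $G_0\subset\Gal(k(t)^s/k(t))$ be the open subgroup which fixes $K$. For $g\in G_0$ we have
$g\tau(K)=\tau_{1/\psi(g)}(K)$. So $G_0$ preserves each $F_s$, and it acts there through a finite
quotient of $\psi(G_0)$. As $\tau_\lambda(K)=\sum K_mq^m(1+T)^{\lambda m}$ determines $\lambda$, the
action of $\psi(G_0)$ on the union of the $F_s$ is faithful. By Lemma \ref{infinite} the group
$\psi(G_0)$ is open in $\Z_p^\times$. So for some $s$ the field $F_s$ has a $k$-automorphism of
order $p^2$. Since $\mathrm{PGL}_2(k)$ has no element of that order, $F_s$ is not a rational
function field.

Let $Z\subset\mathbb A^{s+1}$ be the curve with generic point $(K^{[0]},\ldots,K^{[s]})$, and
suppose that it is defined by polynomials of degree at most $e$. By L\"uroth's theorem the point
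$(f^{[0]},\ldots,f^{[s]})$ does not lie on $Z$. So one of these polynomials takes a non-zero value
there. The functions $f^{[m]}$ with $m\le s$ can be written over a common denominator, with all
numerators and the denominator of degree at most $(s+1)\deg f$. So this value is a rational
function of degree at most $e(s+1)\deg f$. It vanishes at $q=0$ to order at least
$\mathrm{ord}_q(K-f)$, because each $K^{[m]}-f^{[m]}$ does. We can take $C_0=e(s+1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{instantons}(ii)]
Let $d_1<d_2<\cdots$ be the integers with $p\nmid d\,n_d$. There is at least one, because $K$ is not
constant. The rational function
\[
f_j=1+\frac15\sum_{i\le j}\frac{d_i^3n_{d_i}q^{d_i}}{1-q^{d_i}}
\]
is non-constant and has degree at most $d_1+\cdots+d_j$. By Lemma \ref{liouville} it differs from
$K$. So $d_{j+1}$ exists, and
\[
d_{j+1}=\mathrm{ord}_q(K-f_j)\le C_0(d_1+\cdots+d_j).
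\]
By induction $d_1+\cdots+d_j\le d_1(C_0+1)^{j-1}$, and the assertion follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} B. Bakker, J. Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge
structures}, Invent. Math. 217 (2019), 77--94.
\bibitem{Be} P.-G. Becker, \emph{$k$-regular power series and Mahler-type functional equations},
J. Number Theory 49 (1994), 269--286.
\bibitem{BH} F. Beukers, G. Heckman, \emph{Monodromy for the hypergeometric function
${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.
\bibitem{BV} F. Beukers, M. Vlasenko, \emph{On $p$-integrality of instanton numbers},
Pure Appl. Math. Q. 19 (2023), 7--44.
\bibitem{COGP} P. Candelas, X. de la Ossa, P. Green, L. Parkes, \emph{A pair of Calabi--Yau
manifolds as an exactly soluble superconformal theory}, Nuclear Phys. B 359 (1991), 21--74.
\bibitem{Cr} R. Crew, \emph{$F$-isocrystals and their monodromy groups},
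Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 429--464.
\bibitem{DA} M. D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals},
Ann. of Math. 198 (2023), 619--656.
\bibitem{De} P. Deligne, \emph{Cristaux ordinaires et coordonn\'ees canoniques} (with L. Illusie),
in: Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 80--137.
\bibitem{Giv} A. Givental, \emph{Equivariant Gromov--Witten invariants},
Int. Math. Res. Notices 1996, 613--663.
\bibitem{Ho} S. Howe, \emph{A unipotent circle action on $p$-adic modular forms},
Trans. Amer. Math. Soc. Ser. B 7 (2020), 186--226.
\bibitem{Ka73} N. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, exp. 409,
Lecture Notes in Math. 317, Springer, 1973, 167--200.
\bibitem{Ka88} N. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups},
Ann. of Math. Studies 116, Princeton University Press, 1988.
\bibitem{Ke04} K. Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals},
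in: Geometric aspects of Dwork theory, de Gruyter, 2004, 819--835.
\bibitem{Ke07} K. Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I},
Compos. Math. 143 (2007), 1164--1212.
\bibitem{Ke10} K. Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.
\bibitem{Ke22} K. Kedlaya, \emph{Frobenius structures on hypergeometric equations},
Contemp. Math. 779 (2022), 133--158.
\bibitem{LLY} B. Lian, K. Liu, S.-T. Yau, \emph{Mirror principle I}, Asian J. Math. 1 (1997), 729--763.
\bibitem{LY} B. Lian, S.-T. Yau, \emph{Arithmetic properties of mirror map and quantum coupling},
Comm. Math. Phys. 176 (1996), 163--191.
\bibitem{St} J. Stienstra, \emph{Ordinary Calabi--Yau-3 crystals},
Fields Inst. Commun. 38 (2003), 255--271.
\bibitem{Th} D. Thakur, \emph{Automata-style proof of Voloch's result on transcendence},
J. Number Theory 58 (1996), 60--63.
\bibitem{Vo} J. F. Voloch, \emph{Transcendence of elliptic modular functions in characteristic $p$},
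J. Number Theory 58 (1996), 55--59.
\bibitem{Zu} W. Zudilin, \emph{Number theory casting a look at the mirror}, arXiv:math/0008237.
\end{thebibliography}

\end{document}
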